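\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,mathrsfs}
\usepackage{slashed}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\D}{\slashed{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\Spect}{Spect}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Super sinh-Gordon equations]{Infinitely many solutions for super sinh-Gordon equations\\ on compact surfaces}
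\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the super sinh-Gordon system has infinitely many solutions with non-constant scalar component, on every closed spin surface and for every positive value of the parameter, including the eigenvalues of the Dirac operator. This confirms an expectation of Jevnikar, Malchiodi and Wu. More precisely, for every $L\ge1$ we find, with action between $L$ and $CL$, at least $L$ solutions whose scalar component changes sign and at least $L$ whose scalar component is positive and non-constant. They are distinct modulo the isometries of the surface.
\end{abstract}

\maketitle

{\footnotesize
\emph{Keywords}: super sinh-Gordon equations, multiplicity results, sign-changing solutions, min-max methods.

\medskip

\emph{2020 MSC}: 58J05, 35A01, 58E05, 81Q60.}

\section{Introduction}

The super sinh-Gordon model couples a scalar field $u$ to a spinor $\psi$ through a superpotential of type $\cosh$. In the normalization of Jevnikar, Malchiodi and Wu \cite{JMW}, where its physical origin is described, the Lagrangian density is
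\[
 |\nabla u|^2+8\ip{\D\psi,\psi}-8\rho\cosh(u)|\psi|^2+4\rho^2\sinh(u)^2,
\]
with $\D$ the Dirac operator and $\rho>0$ a parameter.

Throughout the paper $(M,g)$ is a closed connected oriented Riemannian surface with a fixed spin structure and spinor bundle $\Sigma M$. Integrals are taken with respect to the Riemannian measure. The action $J_\rho\colon H^1(M)\times H^{1/2}(\Sigma M)\to\R$ is
\begin{equation}\label{eq:J}
 J_\rho(u,\psi)=E(u)+8\int_M\big(\ip{\D\psi,\psi}-\rho\cosh(u)|\psi|^2\big),
 \qquad E(u)=\int_M\big(|\nabla u|^2+4\rho^2\sinh(u)^2\big),
\end{equation}
and its critical points are the solutions of
\begin{equation}\label{eq:S}\tag{SShG}
 \begin{cases}
  \Delta u=2\rho^2\sinh(2u)-4\rho\sinh(u)|\psi|^2,\\
  \D\psi=\rho\cosh(u)\psi.
 \end{cases}
\end{equation}
Solutions with constant $u$ come from the linear theory: either $u=0$ and $\psi\in\ker(\D-\rho)$, or $\psi$ is an eigenspinor of constant length. The interesting solutions are the others.

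For $\rho\notin\Spect(\D)$, it is proved in \cite[Theorems 1.1 and 1.2]{JMW} that \eqref{eq:S} has a nonzero solution, and in fact two geometrically distinct ones. The scalar component is shown to be non-constant when $g$ has negative curvature. The authors expect that there are infinitely many geometrically distinct solutions, and leave this open in \cite[Remark 5.2]{JMW}. We prove it, with no condition on the curvature or on the spectrum.

Call two solutions $(u,\psi)$ and $(u',\psi')$ \emph{congruent} if $u'=\pm u\circ\tau$ for some isometry $\tau$ of $(M,g)$. Nothing is required of the spinors, so non-congruent solutions are also geometrically distinct in the sense of \cite{JMW}.

\begin{thm}\label{thm:nodal}
Let $(M,g)$ be a closed spin surface and let $\rho>0$. There is a constant $C$ such that, for every $L\ge1$, the system \eqref{eq:S} has at least $L$ pairwise non-congruent smooth solutions $(u,\psi)$ for which $u$ changes sign and
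\[
 L\le J_\rho(u,\psi)\le CL.
\]
\end{thm}

\begin{thm}\label{thm:pos}
Under the same assumptions, there is a constant $C$ such that, for every $L\ge1$, the system \eqref{eq:S} has at least $L$ pairwise non-congruent smooth solutions $(u,\psi)$ for which $u$ is positive and non-constant and $L\le J_\rho(u,\psi)\le CL$.
\end{thm}

In particular there are two sequences of solutions with unbounded action, one of each type. The range $\rho>0$ cannot be enlarged: for $\rho\le0$, testing the first equation against $u$ shows that $u$ is constant.

\medskip

To our knowledge, the results of \cite{JMW} are the only earlier existence theorems for \eqref{eq:S} on general closed surfaces. For the related super Liouville equations see \cite{JWZ,JMW0,HZ}, and for the weighted Dirac eigenvalue problem given by the second equation see \cite{QW}. For a single Dirac equation with an odd subcritical nonlinearity, infinitely many solutions were found by Isobe \cite{Isobe}. In the coupled system, the Palais--Smale condition for $J_\rho$ fails when $\rho\in\Spect(\D)$. Moreover, an unbounded sequence of critical values could a priori be due to solutions with constant $u$, which exist at arbitrarily high levels on flat tori.

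We first eliminate the spectral part of $\psi$ at or below $\rho$ by maximization. This is a variant of the Nehari-type constraint in \cite{JMW}, and our a priori bound uses the test function $\tanh(u/2)$ and the H\"older estimate of that paper. At resonance the reduction degenerates at $u=0$. We therefore switch off the coupling for small $u$, in a way that creates no new critical points and keeps the sign of the forcing term. The resulting functional has a descending flow which preserves the cones $\{u\ge0\}$ and $\{u\le0\}$. The use of invariant cones to find sign-changing solutions is well established, see \cite{LS,BLW} and, for a nonlocal problem, \cite{LWZ}.

The min-max scheme is of symmetric mountain pass type \cite{AR}. Unlike in \cite{JMW}, the symmetry we use is $\psi\mapsto-\psi$; only one extra parameter is needed to pass from positive to negative $u$. The linear bounds on the levels come from localized test spinors and from wavelet thresholding, an idea borrowed from the theory of nonlinear widths \cite{DKLT}. Finally, constant scalar components are excluded by the Ricci condition for constant mean curvature surfaces, except on flat tori, where we prescribe the momentum of the spinor.

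\medskip

Section~\ref{sec:prelim} collects the tools. The reduced functional and its flow are constructed in Section~\ref{sec:setting}. Theorem~\ref{thm:nodal} is proved in Section~\ref{sec:minmax} and Theorem~\ref{thm:pos} in Section~\ref{sec:pos}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{LM} for spin geometry. The bundle $\Sigma M$ has real rank four and $\ip{\cdot,\cdot}$ is its real inner product. The operator $\D$ is self-adjoint and elliptic, with discrete spectrum. The space $H^{1/2}(\Sigma M)$ is the domain of $|\D|^{1/2}$; it embeds continuously in $L^4$ and compactly in $L^2$. We write $\|\cdot\|_p$ for the $L^p$ norm. Unless otherwise stated, constants depend only on $(M,g)$, the spin structure and $\rho$.

We use the following standard consequence of the Moser--Trudinger inequality \cite{Aubin}. If $f\in C^\infty(\R)$ and all its derivatives have at most exponential growth, then $u\mapsto f(u)$ is a smooth map from $H^1(M)$ to $L^p(M)$ for each $p<\infty$, and it sends weakly convergent sequences to strongly convergent ones.

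We also use B\"ar's theorem \cite{Bar97}: if $W$ is a smooth function and $\psi\not\equiv0$ solves $\D\psi=W\psi$ on a connected surface, then the zeros of $\psi$ are isolated.

\begin{lemma}\label{lem:sol}
Let $(u,\psi)$ be a weak solution of \eqref{eq:S} with $u\not\equiv0$. Then $(u,\psi)$ is smooth, $J_\rho(u,\psi)=E(u)$, and $\psi$ has finitely many zeros. Either $u>0$, or $u<0$, or $u$ changes sign. If $(u',\psi')$ is a solution with $u'=\pm u\circ\tau$ for an isometry $\tau$, then $|\psi'|=|\psi|\circ\tau$ and $J_\rho(u',\psi')=J_\rho(u,\psi)$.
\end{lemma}

\begin{proof}
Since $\cosh(u)\psi\in L^3$, we have $\psi\in W^{1,3}\subset C^0$. Then $\Delta u\in L^p$ for all finite $p$, and smoothness follows by iteration. Testing the second equation against $\psi$ gives $J_\rho(u,\psi)=E(u)$. If $\psi\equiv0$, testing the first against $u$ would give $u\equiv0$. So B\"ar's theorem applies to $\psi$.

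The first equation has the form $\Delta u=cu$ with $c$ smooth. The strong maximum principle gives the alternative on the sign, and unique continuation shows that $\{u\ne0\}$ is dense. On this set
\[
 |\psi|^2=\frac{2\rho^2\sinh(2u)-\Delta u}{4\rho\sinh(u)},
\]
which implies the last assertion.
\end{proof}

The next lemma is a form of the refined Sobolev inequality.

\begin{lemma}\label{lem:wavelet}
There are continuous real linear functionals $\ell_1,\ell_2,\dots$ on $H^{1/2}(\Sigma M)$ and a constant $C$ such that
\[
 \sum_i\ell_i(\phi)^2\le C\|\phi\|_{H^{1/2}}^2,\qquad
 \|\phi\|_4^4\le C\|\phi\|^2_{H^{1/2}}\sup_i\ell_i(\phi)^2 .
\]
\end{lemma}

\begin{proof}
For $f\in H^{1/2}(\R^2)$, the inequality of G\'erard, Meyer and Oru \cite{GMO} (see also \cite[Theorem 1.43]{BCD}) reads
\[
 \|f\|_4^4\le C\|f\|^2_{\dot H^{1/2}}\|f\|^2_{\dot B^{-1/2}_{\infty,\infty}}.
\]
Take a real orthonormal Meyer wavelet basis of $L^2(\R^2)$, and multiply each coefficient of $f$ at scale $2^{-j}$ by $2^{j/2}$. The $\ell^2$ norm of the resulting sequence is equivalent to $\|f\|_{\dot H^{1/2}}$, and its $\ell^\infty$ norm is equivalent to $\|f\|_{\dot B^{-1/2}_{\infty,\infty}}$, see \cite[Chapter 6]{Meyer}.

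A finite partition of unity and local trivializations turn $\phi$ into finitely many functions $f_\alpha\in H^{1/2}(\R^2)$, depending linearly on $\phi$, with $\|f_\alpha\|_{H^{1/2}}\le C\|\phi\|_{H^{1/2}}$ and $\|\phi\|_4\le C\sum_\alpha\|f_\alpha\|_4$. Let the $\ell_i(\phi)$ be the normalized coefficients of all the $f_\alpha$.
\end{proof}

Lastly, we need the Borsuk--Ulam theorem with two parameters. Let
\[
 Q_n=[0,2]\times[-2,2]\times\sph^{n-1},
\]
with points $(r,\theta,y)$. A map on $Q_n$ is called even or odd according to its behavior under $y\mapsto-y$.

\begin{lemma}\label{lem:BU}
Let $f_1,f_2\colon Q_n\to\R$ be continuous and even, and let $P\colon Q_n\to\R^{n-1}$ be continuous and odd. Suppose that $f_1\le0$ for $r=0$, $f_1\ge0$ for $r=2$, and $\pm f_2\ge0$ for $\theta=\pm2$. Then $(f_1,f_2,P)$ has a zero.
\end{lemma}

\begin{proof}
The map $(f_1,f_2,P)$ defines a section of a vector bundle of rank $n+1$ over the compact $(n+1)$-manifold $[0,2]\times[-2,2]\times\R P^{n-1}$. The section $(r-1,\theta,y_1,\dots,y_{n-1})$ of the same bundle has exactly one zero, which is interior and transversal. If $(f_1,f_2,P)$ had no zero, then by the sign conditions the linear homotopy between the two sections would have no zero over the boundary. This contradicts the homotopy invariance of the mod $2$ intersection number with the zero section.
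\end{proof}

\section{A variational setting}\label{sec:setting}

Let $q(\psi,\psi')=\int_M\ip{(\D-\rho)\psi,\psi'}$ and $q(\psi)=q(\psi,\psi)$. Split
\[
 H^{1/2}(\Sigma M)=Y\oplus Z,
\]
where $Y$ and $Z$ are the closed spans of the eigenspinors with eigenvalues $>\rho$ and $\le\rho$ respectively. Let $\Pi$ be the projection onto $Y$. The splitting is $q$-orthogonal and $q\le0$ on $Z$. On $Y$ we use the inner product $q$, whose norm $\|\phi\|=q(\phi)^{1/2}$ is equivalent to the $H^{1/2}$ norm. Fix $S>0$ with $\|\phi\|_4^2\le S\|\phi\|^2$ on $Y$. On $H^1(M)$ we use the norm $\|u\|^2=\int_M(|\nabla u|^2+4\rho^2u^2)$. Set
\[
 X=H^1(M)\times Y,\qquad V_u=\rho(\cosh(u)-1)\ge0,\qquad q_V(\psi)=q(\psi)-\int_MV|\psi|^2 .
\]
Then $J_\rho(u,\psi)=E(u)+8q_{V_u}(\psi)$, and
\begin{equation}\label{eq:VE}
 \|u\|^2\le E(u),\qquad 4\|V_u\|_2^2\le E(u).
\end{equation}

\subsection{The reduced functional}
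Let $\cO$ be the set of $V\in L^2(M)$ for which $-q_V$ is coercive on $Z$.

\begin{lemma}\label{lem:coercive}
The set $\cO$ is open in $L^2(M)$ and contains every $V\ge0$ with $V\not\equiv0$.
\end{lemma}

\begin{proof}
Openness follows from $H^{1/2}\subset L^4$. Let $V\ge0$, and suppose that $q_V(\chi_j)\to0$ for some $\chi_j\in Z$ of unit $H^{1/2}$ norm. The form $-q$ is coercive on the orthogonal complement in $Z$ of the finite-dimensional space $\ker(\D-\rho)$. Hence a subsequence converges to a nonzero $\chi\in\ker(\D-\rho)$ with $\int_MV|\chi|^2=0$. Since $\chi$ has finitely many zeros, $V\equiv0$.
\end{proof}

For $V\in\cO$ and $\phi\in Y$, the form $q_V$ has a unique maximum point $\psi$ on $\phi+Z$. It is characterized by
\begin{equation}\label{eq:max}
 q_V(\psi,\chi)=0\qquad\text{for all }\chi\in Z.
\end{equation}
The linear operator $\phi\mapsto\psi$ depends smoothly on $V\in\cO$ in the operator norm. For $z=(u,\phi)\in X$ with $u\not\equiv0$, let $\psi=\psi(z)$ be the maximum point for $V=V_u$, and put
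\[
 B(z)=\|\phi\|^2-q_{V_u}(\psi(z)).
\]
By \eqref{eq:max} we have $q_{V_u}(\psi)=q_{V_u}(\psi,\phi)$, and clearly $q_{V_u}(\phi)\le q_{V_u}(\psi)\le\|\phi\|^2$. Therefore
\begin{equation}\label{eq:B}
 B(z)=\int_MV_u\ip{\psi,\phi},\qquad
 0\le B(z)\le\int_MV_u|\phi|^2\le\|V_u\|_2\|\phi\|_4^2\le S\|V_u\|_2\|\phi\|^2 .
\end{equation}
Again by \eqref{eq:max}, the variation of $\psi$ along $Z$ does not contribute to the derivative of $B$, so
\begin{equation}\label{eq:dB}
 \dd B(z)[v,\xi]=\rho\int_M\sinh(u)|\psi|^2v+2\int_MV_u\ip{\psi,\xi}.
\end{equation}

Choose a smooth nondecreasing function $\beta_0$ which equals $0$ on $(-\infty,(4S)^{-2}]$ and $1$ on $[(2S)^{-2},\infty)$. Abbreviate $\beta=\beta_0(\|V_u\|_2^2)$ and $\beta'=\beta_0'(\|V_u\|_2^2)$. Terms containing a factor $\beta$ or $\beta'$ are understood to vanish when $u\equiv0$. The reduced functional is
\begin{equation}\label{eq:I}
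 I(z)=N(z)-8\beta B(z),\qquad\text{where } N(z)=E(u)+8\|\phi\|^2 .
\end{equation}
It is smooth on all of $X$, because $\beta$ vanishes near $u=0$. By \eqref{eq:B},
\begin{equation}\label{eq:beta1}
 \phi\ne0\ \text{ and }\ B(z)\ge\|\phi\|^2\quad\Longrightarrow\quad\beta=1\ \text{ and }\ \beta'=0 .
\end{equation}

To write the derivative of $I$, introduce
\[
 m(u)=2\rho^2\frac{\sinh(2u)}{u}\ge4\rho^2,\qquad
 \ip{v,v'}_u=\int_M\big(\ip{\nabla v,\nabla v'}+m(u)vv'\big),\qquad
 F=\beta|\psi|^2+2\beta'B(z)V_u\ge0,
\]
and let $\|\cdot\|_u$ be the norm of $\ip{\cdot,\cdot}_u$. Define $\cA(z)=(A,T)\in X$ by
\begin{equation}\label{eq:A}
 -\Delta A+m(u)A=4\rho F\sinh(u),\qquad
 q(T,\xi)=\beta\int_MV_u\ip{\psi,\xi}\quad\text{for all }\xi\in Y.
\end{equation}
The map $\cA\colon X\to X$ is smooth and commutes with each of the sign changes $u\mapsto-u$ and $\phi\mapsto-\phi$. Since $F\ge0$, the weak maximum principle shows that $u\ge0$ implies $A\ge0$. From \eqref{eq:dB},
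\[
 \dd I(z)[v,\xi]=2\ip{u-A,v}_u+16\,q(\phi-T,\xi).
\]
So the critical points of $I$ are the fixed points of $\cA$. Define $\gamma(z)\ge0$ by
\begin{equation}\label{eq:gamma}
 \gamma(z)^2=\dd I(z)[z-\cA(z)]=2\|u-A\|_u^2+16\|\phi-T\|^2\ge\|z-\cA(z)\|^2 .
\end{equation}

\begin{lemma}\label{lem:natural}
If $z=(u,\phi)\ne0$ is a critical point of $I$, then $u\not\equiv0$, the pair $(u,\psi(z))$ solves \eqref{eq:S}, and $I(z)=J_\rho(u,\psi(z))$.
\end{lemma}

\begin{proof}
If $\phi=0$, then $F=0$ and $u=A=0$. So $\phi\neq0$. The equation $\phi=T$ gives $\|\phi\|^2=\beta B(z)$. Hence $u\not\equiv0$, and $\beta=1$, $\beta'=0$ by \eqref{eq:beta1}. Now $F=|\psi|^2$, so $u=A$ is the first equation of \eqref{eq:S}. The second follows from $\phi=T$ and \eqref{eq:max}. The equality of the two functionals follows from $\beta=1$.
\end{proof}

The following compactness properties hold for every $\rho>0$, resonant or not.

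\begin{lemma}\label{lem:compact}
\begin{enumerate}
\item[(i)] For each $b\in\R$, the set $\{z\in X: I(z)\le b,\ \gamma(z)\le1\}$ is bounded.
\item[(ii)] If $z$ ranges in a bounded subset of $X$, then $\cA(z)$ ranges in a relatively compact subset of $X$, and $A$ is bounded in $C^{2/3}(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|u-A\|_u\le1$ and $\|\phi-T\|\le1/4$. Since $q(\phi-T,\phi)=\|\phi\|^2-\beta B$, it follows that
\begin{equation}\label{eq:PS1}
 \big|\|\phi\|^2-\beta B\big|\le\tfrac14\|\phi\|,\qquad E(u)\le b+2\|\phi\|.
\end{equation}
As in \cite{JMW}, test with $v=\tanh(u/2)$, for which $\rho\sinh(u)v=V_u$. We have
\[
 \ip{u,v}_u=\int_M\Big(\frac{|\nabla u|^2}{2\cosh(u/2)^2}+4\rho^2\cosh(u)(\cosh(u)-1)\Big)\le E(u).
\]
Also $\|v\|_u^2\le\ip{u,v}_u$, because $|\nabla v|^2\le\ip{\nabla u,\nabla v}$ and $v^2\le uv$. Therefore
\[
 4\beta\int_MV_u|\psi|^2\le4\int_MFV_u=\ip{A,v}_u=\ip{u,v}_u-\ip{u-A,v}_u\le E(u)+E(u)^{1/2}.
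\]
By \eqref{eq:B}, \eqref{eq:VE} and the Cauchy--Schwarz inequality,
\[
 \beta B\le\Big(\beta\int_MV_u|\psi|^2\Big)^{1/2}\Big(\int_MV_u|\phi|^2\Big)^{1/2}\le C(1+E(u))^{3/4}\|\phi\|.
\]
With \eqref{eq:PS1} this gives $\|\phi\|\le C(1+|b|+\|\phi\|)^{3/4}$. So $\|\phi\|$ is bounded, and then so is $E(u)\ge\|u\|^2$.

(ii) Let $z_j=(u_j,\phi_j)$ be bounded. Passing to a subsequence, $u_j\rightharpoonup u$ and $V_{u_j}\to V_u$ in every $L^p$ with $p<\infty$. If $u\equiv0$, then $\cA(z_j)=0$ for large $j$. Otherwise $V_u\in\cO$, and so $\psi(z_j)$ is bounded in $H^{1/2}\subset L^4$. Then $V_{u_j}\psi(z_j)$ is bounded in $L^2$. As $Y$ embeds compactly in $L^2$, the components $T_j$ have a convergent subsequence.

Moreover $F_j\sinh(u_j)$ is bounded in $L^{3/2}$. By \eqref{eq:A}, $A_j$ is bounded in $H^1$, so $m(u_j)A_j$ is bounded in $L^{3/2}$, and $A_j$ is bounded in $W^{2,3/2}(M)$. This space embeds compactly in $H^1(M)$ and continuously in $C^{2/3}(M)$.
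\end{proof}

\subsection{The descending flow}
Let $\vartheta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\Phi_t$ be the flow of
\begin{equation}\label{eq:flow}
 \dot z=-\vartheta(I(z))\big(z-\cA(z)\big).
\end{equation}
It commutes with both sign changes and fixes every point of $\{I\le0\}$. All other trajectories stay in $\{I>0\}$. By \eqref{eq:gamma},
\[
 -\frac{\dd}{\dd t}I(z(t))=\vartheta(I(z))\gamma(z)^2\ge\|\dot z\|^2 .
\]
Thus trajectories have finite length on bounded time intervals, and $\Phi_t$ is defined on $X$ for all $t\ge0$.

\begin{prop}\label{prop:flow}
\begin{enumerate}
\item[(i)] Let $(u(t),\phi(t))$ be a trajectory. If $u(s)\ge0$, then $u(t)\ge e^{s-t}u(s)$ for all $t\ge s$. The same holds for $-u$.
\item[(ii)] Let $H\subset X$ be compact, with scalar components bounded in $C^{2/3}(M)$. Then the closure $\sT$ of
\[
 \{\Phi_t(z): z\in H,\ t\ge0,\ I(\Phi_t(z))\ge1\}
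\]
is compact, and the map $(u,\phi)\mapsto u$ is continuous from $\sT$ to $C^0(M)$.
\item[(iii)] Let $\sK\subset\{I\ge1\}$ be compact and forward invariant, and put $I_\infty(z)=\lim_{t\to\infty}I(\Phi_t(z))$ for $z\in\sK$. Suppose that $I_\infty\equiv c$ on a compact set $\sK'\subset\sK$. If $z_j\in\sK'$ and $t_j\to\infty$, then every limit point of $\Phi_{t_j}(z_j)$ is a critical point of $I$ at level $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\tilde\cA(z)=(1-\vartheta(I(z)))z+\vartheta(I(z))\cA(z)$. Then \eqref{eq:flow} is equivalent to
\begin{equation}\label{eq:duhamel}
 z(t)=e^{s-t}z(s)+\int_s^te^{t'-t}\tilde\cA(z(t'))\dd t'.
\end{equation}

(i) The locally Lipschitz map $\tilde\cA$ preserves the closed convex cone $\{u\ge0\}\times Y$. So the Picard iterates for \eqref{eq:duhamel} stay in this cone, and hence so does the trajectory. The inequality then follows from \eqref{eq:duhamel}.

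(ii) Let $b=\max_HI$, which we may assume to be at least $1$. By Lemma~\ref{lem:compact}(i) there is $R_0$ such that the ball of radius $R_0$ contains $H$, and $\gamma>1$ at all points outside this ball with $I\le b$. On a part of a trajectory from $H$ which lies in $\{I\ge1\}$ and outside the ball, we have
\[
 \|\dot z\|\le\gamma\le\gamma^2=-\frac{\dd}{\dd t}I .
\]
Thus $\sT$ lies in the ball of radius $R_0+b$. Since $\tilde\cA=\cA$ on $\{I\ge1\}$, formula \eqref{eq:duhamel} shows that $\sT$ lies in the closed convex hull of $H\cup\cA(\sT)$. By Lemma~\ref{lem:compact}(ii), this hull is compact and its scalar components are bounded in $C^{2/3}(M)$. Continuity into $C^0(M)$ follows from the Arzel\`a--Ascoli theorem.

(iii) By Dini's theorem, $I\circ\Phi_t\to c$ uniformly on $\sK'$. A limit point $z$ therefore satisfies $I(z)=I(\Phi_1(z))=c\ge1$, which forces $\gamma(z)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nodal}: Min-max solutions}\label{sec:minmax}

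We construct a barrier at level $L$ which is defined by $O(L)$ odd conditions on the spinor. We then construct a symmetric family modelled on $Q_n$ with energy $O(n)$, and compare the two.

\subsection{Estimates from below}
By \eqref{eq:VE}, $N(z)=2L$ implies $\|V_u\|_2\le\sqrt L$. Hence \eqref{eq:B} gives
\begin{equation}\label{eq:barrier}
 N(z)=2L\ \text{ and }\ \|\phi\|_4^2\le\tfrac18\sqrt L\quad\Longrightarrow\quad I(z)\ge L .
\end{equation}

\begin{lemma}\label{lem:theta}
There is $C_1$ such that for every $L\ge1$ there are an integer $d\le C_1L$ and a continuous odd map $\Theta\colon Y\to\R^d$ with the following property: if $z=(u,\phi)$ satisfies $N(z)=2L$ and $\Theta(\phi)=0$, then $I(z)\ge L$.
\end{lemma}

\begin{proof}
Let $C_0$ be a constant for which Lemma~\ref{lem:wavelet} holds on $Y$ with the norm $\|\cdot\|$. Put $\eps^2=1/(64C_0)$, $d=\lceil64C_0^2L\rceil$, and
\[
 \Theta(\phi)=\sum_{i\ge1}\sgn(\ell_i(\phi))\,\big(|\ell_i(\phi)|-\eps\big)_+\,(1,i,i^2,\dots,i^{d-1}).
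\]
The sum is locally finite, because $\phi\mapsto(\ell_i(\phi))_i$ is continuous into $\ell^2$. So $\Theta$ is continuous and odd.

If $N(z)=2L$, then $\|\phi\|^2\le L$, and the sum has at most $C_0L/\eps^2\le d$ nonzero terms. Any $d$ of the vectors $(1,i,\dots,i^{d-1})$ are linearly independent. Thus $\Theta(\phi)=0$ implies $|\ell_i(\phi)|\le\eps$ for all $i$. Then $\|\phi\|_4^4\le C_0L\eps^2=L/64$, and \eqref{eq:barrier} applies.
\end{proof}

\subsection{Test functions}
The projection $\Pi$ is nonlocal. The next estimate nevertheless uses the potential only on the support of the test spinor.

\begin{lemma}\label{lem:local}
Let $\Lambda>0$, and let $\zeta$ be a smooth spinor with $q(\zeta)\ge1$ and $\|(\D-\rho)\zeta\|_2^2\le\frac\Lambda2q(\zeta)$. Suppose that $V_u\ge\Lambda$ on the support of $\zeta$. Then $\|\Pi\zeta\|\ge1$ and
\[
 I(u,s\Pi\zeta)\le E(u)-4s^2\qquad\text{for all }s\in\R .
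\]
\end{lemma}

\begin{proof}
Let $\phi=\Pi\zeta$ and $\psi=\psi(u,\phi)$. Since $q\le0$ on $Z$, we have $\|\phi\|^2\ge q(\zeta)\ge1$ and $q(\psi-\zeta)\le0$. Hence
\[
 q(\psi)\le2\int_M\ip{(\D-\rho)\zeta,\psi}-q(\zeta)\le\frac1\Lambda\|(\D-\rho)\zeta\|_2^2+\int_MV_u|\psi|^2-q(\zeta).
\]
This gives $\|\phi\|^2-B(u,\phi)=q_{V_u}(\psi)\le-\frac12$. By \eqref{eq:beta1}, $\beta=1$. The claim follows because $B$ is quadratic in $\phi$.
\end{proof}

\begin{lemma}\label{lem:bumps}
For each nonempty open set $U\subset M$ there is $C_U$ with the following property. For every $n\ge1$ there are smooth spinors $\zeta_1,\dots,\zeta_n$ with disjoint supports in $U$ such that $q(\zeta_i)=1$ and $\|(\D-\rho)\zeta_i\|_2^2\le C_U\sqrt n$.
\end{lemma}

\begin{proof}
Take a closed square in an isothermal chart inside $U$, where $g=e^{2w}|\dd x|^2$. With $\D_0$ the Euclidean Dirac operator, conformal covariance reads $\D(e^{-w/2}\xi)=e^{-3w/2}\D_0\xi$. Fix a smooth spinor $\xi$ supported in the open unit disk with $\int\ip{\D_0\xi,\xi}\dd x=1$. A suitable real bump function times a plane wave with positive eigenvalue has this property.

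For a small fixed $c>0$, the square contains $n$ disjoint disks of radius $\delta=c/\sqrt n$, with centers $x_i$. The spinors $\zeta_i=e^{-w/2}\delta^{-1/2}\xi((x-x_i)/\delta)$ satisfy
\[
 \int_M\ip{\D\zeta_i,\zeta_i}=1,\qquad\|\zeta_i\|_2^2\le C\delta,\qquad\|\D\zeta_i\|_2^2\le C/\delta .
\]
If $c$ is small enough, then $\frac12\le q(\zeta_i)\le1$, and it remains to normalize.
\end{proof}

\begin{lemma}\label{lem:family}
There is $C_2$ such that for all $n\ge1$ and $L\ge1$ there is a continuous map $h\colon Q_n\to X$ with the following properties.
\begin{enumerate}
\item[(i)] The scalar component of $h$ is even and bounded in $C^1(M)$. The spinor component is odd.
\item[(ii)] $I\circ h\le C_2n$ on $Q_n$.
\item[(iii)] For $r=0$ we have $h=0$. For $r=2$ we have $I\circ h<0$ and $N\circ h>2L$.
\item[(iv)] The scalar component is nonnegative for $\theta=2$ and nonpositive for $\theta=-2$.
\end{enumerate}
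\end{lemma}

\begin{proof}
Fix smooth functions $\kappa_\pm\colon M\to[0,1]$ with disjoint supports, equal to $1$ on nonempty open sets $U_\pm$. Let $\zeta_1^\pm,\dots,\zeta_n^\pm$ be given by Lemma~\ref{lem:bumps} for $U_\pm$. Put $\Lambda=2\max\{C_{U_+},C_{U_-}\}\sqrt n$, and define $t_n>0$ by $\rho(\cosh(t_n)-1)=\Lambda$. With $a_1(\theta)=\min\{1,2+\theta\}$ and $a_2(\theta)=\min\{1,(1+\theta)_+\}$, set
\[
 u_\theta=t_n\big(a_1(\theta)\kappa_+-a_1(-\theta)\kappa_-\big),\qquad
 \zeta_{\theta,y}=\sum_{i=1}^ny_i\big(a_2(\theta)\zeta_i^++a_2(-\theta)\zeta_i^-\big).
\]
Then $u_2=t_n\kappa_+$ and $u_{-2}=-t_n\kappa_-$. Since $t_n^2\le2\Lambda/\rho$,
\[
 E(u_\theta)\le Ct_n^2+4(\Lambda+\rho)^2\Vol(M)\le C_2n.
\]
As $a_1=1$ wherever $a_2>0$, we have $V_{u_\theta}=\Lambda$ on the support of $\zeta_{\theta,y}$. The supports of the $\zeta_i^\pm$ are disjoint, so
\[
 q(\zeta_{\theta,y})=a_2(\theta)^2+a_2(-\theta)^2\ge1,\qquad\|(\D-\rho)\zeta_{\theta,y}\|_2^2\le\tfrac\Lambda2q(\zeta_{\theta,y}).
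\]
Choose $R$ with $4R^2>\max\{C_2n,L\}$ and define
\begin{equation}\label{eq:h}
 h(r,\theta,y)=
 \begin{cases}
  (ru_\theta,0),&0\le r\le1,\\
  (u_\theta,(r-1)R\,\Pi\zeta_{\theta,y}),&1\le r\le2.
 \end{cases}
\end{equation}
Properties (i) and (iv) are clear. Properties (ii) and (iii) follow from Lemma~\ref{lem:local} and from $I(ru_\theta,0)=E(ru_\theta)\le E(u_\theta)$.
\end{proof}

\subsection{Linking and multiplicity}
Theorem~\ref{thm:nodal} is part (a) of the following statement.

\begin{prop}\label{prop:count}
There is $C$ such that, for every $L\ge1$, the system \eqref{eq:S} has
\begin{enumerate}
\item[(a)] at least $L$ pairwise non-congruent solutions with $L\le J_\rho\le CL$ and $u$ sign-changing;
\item[(b)] at least $L$ pairwise non-congruent solutions with $L\le J_\rho\le CL$ and $u>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $d$ and $\Theta$ from Lemma~\ref{lem:theta}. Let $n=d+8\lceil L\rceil$, and take $h$ from Lemma~\ref{lem:family}. Then $I\circ h\le C_2n\le CL$. For $p=(r,\theta,y)\in Q_n$ write $\Phi_t(h(p))=(u_t(p),\phi_t(p))$. The map $u_t$ is even and $\phi_t$ is odd. Define
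\[
 \sW_t=
 \begin{cases}
  \{p: I(\Phi_t(h(p)))\ge L,\ \min_Mu_t(p)\le0\le\max_Mu_t(p)\}&\text{in case (a)},\\
  \{p: I(\Phi_t(h(p)))\ge L,\ \theta=2\}&\text{in case (b)}.
 \end{cases}
\]
These sets are invariant under $y\mapsto-y$. They are compact by Proposition~\ref{prop:flow}(ii), applied to $H=h(Q_n)$. They decrease with $t$, because $I$ is nonincreasing and a strict sign of $u$ is preserved by Proposition~\ref{prop:flow}(i). Let $\sW=\bigcap_{t\ge0}\sW_t$.

\smallskip
\emph{Step 1: every continuous odd map $P\colon Q_n\to\R^{n-1-d}$ has a zero in $\sW$.}
Fix $t\ge0$. We apply Lemma~\ref{lem:BU} to the odd map $(\Theta\circ\phi_t,P)$ and to
\[
 f_1=N\circ\Phi_t\circ h-2L,\qquad f_2=\int_Mu_t\ \text{ in case (a)},\qquad f_2=\theta-2\ \text{ in case (b)}.
\]
The sign conditions on $f_1$ hold because $h(p)$ is fixed by the flow for $r=0$ and $r=2$. Those on $f_2$ in case (a) follow from Lemma~\ref{lem:family}(iv) and Proposition~\ref{prop:flow}(i). At a common zero, Lemma~\ref{lem:theta} gives $I\circ\Phi_t\circ h\ge L$, and $f_2=0$ gives the other condition defining $\sW_t$. So the compact sets $\sW_t\cap P^{-1}(0)$ are nonempty and decreasing, and they have a common point.

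\smallskip
\emph{Step 2: the critical set.}
Let $\sK$ be the closure of $\bigcup_{t\ge0}\Phi_t(h(\sW))$. It is a compact subset of $\sT$. It is forward invariant, it is invariant under $\phi\mapsto-\phi$, and $L\le I\le CL$ on it. In case (a) its elements satisfy $\min u\le0\le\max u$, by the continuity in Proposition~\ref{prop:flow}(ii). In case (b) they satisfy $u\ge0$.

Let $\sC$ be the compact set of critical points of $I$ in $\sK$. By Lemmas~\ref{lem:natural} and~\ref{lem:sol}, each $z\in\sC$ gives a solution $(u,\psi(z))$ of the required type. Suppose, for a contradiction, that these solutions form fewer than $L$ congruence classes. Then $I$ takes on $\sC$ only finitely many values $c_1<\dots<c_k$, with $0\le k\le\lceil L\rceil-1$.

By Lemma~\ref{lem:sol}, the zero sets of the spinors $\psi(z)$, $z\in\sC$, are isometric images of finitely many finite sets. So we can choose distinct points $x_1,x_2\in M$ so close to each other that no such spinor vanishes at both. Then
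\[
 \ev(z)=\big(\psi(z)(x_1),\psi(z)(x_2)\big)\in\Sigma_{x_1}M\oplus\Sigma_{x_2}M\cong\R^8
\]
is odd in $\phi$ and has no zero on $\sC$. It is also continuous on $\sC$. Indeed, $\psi(z)$ is continuous into $L^4$ and $\D\psi(z)=\rho\cosh(u)\psi(z)$ is continuous into $L^3$, so $\psi(z)$ is continuous into $W^{1,3}\subset C^0$. By Tietze's theorem and antisymmetrization, $\ev$ extends to a continuous map $X\to\R^8$ which is odd in $\phi$.

\smallskip
\emph{Step 3: conclusion.}
By Proposition~\ref{prop:flow}(iii), applied to single points, $I_\infty$ takes on $\sK$ only the values $c_1,\dots,c_k$. Starting from $\sK_k=\sK$, we construct by descending induction compact sets $\sK_j$ on which $I_\infty$ takes only the values $c_1,\dots,c_j$.

Given $\sK_j$ with $j\ge1$, the set
\[
 \sK_j'=\{z\in\sK_j: I_\infty(z)=c_j\}=\{z\in\sK_j: I(\Phi_t(z))\ge c_j\text{ for all }t\ge0\}
\]
is compact. By Proposition~\ref{prop:flow}(iii), and since $\ev\neq0$ on $\sC$, there is a time $t_j$ such that $\ev\circ\,\Phi_{t_j}$ has no zero on $\sK_j'$. Set
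\[
 \sK_{j-1}=\{z\in\sK_j:\ev(\Phi_{t_j}(z))=0\}.
\]
This set is compact and disjoint from $\sK_j'$, as required.

At the end $\sK_0=\emptyset$. Since $h(\sW)\subset\sK$, the odd map
\[
 P=(\ev\circ\,\Phi_{t_1}\circ h,\dots,\ev\circ\,\Phi_{t_k}\circ h)\colon Q_n\to\R^{8k}
\]
has no zero in $\sW$. But $8k\le8\lceil L\rceil-8\le n-1-d$, so after adding zero components this contradicts Step~1.
\end{proof}

\section{Proof of Theorem~\ref{thm:pos}: Positive solutions}\label{sec:pos}

The solutions in Proposition~\ref{prop:count}(b) might have constant scalar component. If $(u,\psi)$ is a solution with $u$ a nonzero constant and $\lambda=\rho\cosh(u)$, then
\begin{equation}\label{eq:const}
 \D\psi=\lambda\psi,\qquad|\psi|^2=\lambda,\qquad J_\rho(u,\psi)=4(\lambda^2-\rho^2)\Vol(M).
\end{equation}
We distinguish two cases according to the Gauss curvature $K_g$.

\subsection{Non-flat surfaces}
Suppose that $K_g\not\equiv0$. By Friedrich's theorem \cite[Theorem 13]{Friedrich}, a nonzero eigenspinor of constant length with eigenvalue $\lambda$ gives an isometric immersion of the universal cover of $(M,g)$ into $\R^3$ with mean curvature $\lambda$. Its Hopf differential is holomorphic. So in an isothermal chart with $g=e^{2w}|\dd x|^2$, the function $e^{4w}(\lambda^2-K_g)$ is the squared modulus of a holomorphic function. If $\lambda^2>\max K_g$, taking the Laplacian of its logarithm gives the classical Ricci condition (cf.\ \cite{Lawson})
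\[
 \Delta\log\big(1-\lambda^{-2}K_g\big)=4K_g\qquad\text{on }M.
\]
The left-hand side tends to $0$ uniformly as $\lambda\to\infty$. Hence only bounded values of $\lambda$ can occur in \eqref{eq:const}. So there is $L_0\ge1$ such that every solution with $J_\rho\ge L_0$ has non-constant $u$. Theorem~\ref{thm:pos} follows from Proposition~\ref{prop:count}(b), applied with $L_0L$ in place of $L$.

\subsection{Flat tori}
If $K_g\equiv0$, then $M=\R^2/\Gamma$. Choose Euclidean coordinates $(x,y)$ in which $\Gamma$ is generated by $(a,a')$ and $(0,a'')$ with $a,a''>0$. The spin structure is a homomorphism $\epsilon\colon\Gamma\to\{\pm1\}$. Spinors are maps $\psi\colon\R^2\to\bC^2$ with $\psi(\cdot+e)=\epsilon(e)\psi$ for $e\in\Gamma$, and
\[
 \D=-i(\sigma_1\p_x+\sigma_2\p_y),
\]
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

Call $\eta\ge1$ \emph{admissible} if $e^{i\eta a''}=\epsilon(0,a'')$. The admissible numbers form an arithmetic progression. For such $\eta$, let $X_\eta\subset X$ be the closed subspace of pairs of the form $(u(x),e^{i\eta y}f(x))$. It is the fixed space of the transformations
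\[
 (u,\phi)\mapsto\big(u(x,y+s),\,e^{-i\eta s}\phi(x,y+s)\big),\qquad s\in\R .
\]
All the constructions of Section~\ref{sec:setting} commute with these transformations. So $X_\eta$ is invariant under $\Phi_t$, and for $z\in X_\eta$ the spinor $\psi(z)$ is again of the form $e^{i\eta y}f(x)$.

\begin{lemma}\label{lem:torus}
There are $c,C,\eta_0>0$ such that, for every admissible $\eta\ge\eta_0$, the system \eqref{eq:S} has a solution $(u_\eta(x),e^{i\eta y}f_\eta(x))$ with $u_\eta$ positive and non-constant and with $c\eta\le J_\rho\le C\eta$.
\end{lemma}

\begin{proof}
All constants below are independent of $\eta$, which is assumed large. For $(u,\phi)\in X_\eta$ expand $\phi=\sum_{j\in\bZ}\phi_je^{i(\xi_jx+\eta y)}$, where $\xi_j=\xi_0+2\pi j/a$. The Hausdorff--Young and H\"older inequalities give
\[
 \|\phi\|_4^2\le C\Big(\sum_j|\phi_j|^{4/3}\Big)^{3/2}
 \le C\Big(\sum_j\frac1{\xi_j^2+\eta^2}\Big)^{1/2}\sum_j(\xi_j^2+\eta^2)^{1/2}|\phi_j|^2
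 \le C_3\eta^{-1/2}\|\phi\|^2 .
\]
Let $c=1/(4C_3^2)$, and assume $c\eta\ge1$. If $z\in X_\eta$ and $N(z)=2c\eta$, then $\|\phi\|^2\le c\eta/4$, and so $\|\phi\|_4^2\le\frac18\sqrt{c\eta}$. By \eqref{eq:barrier},
\begin{equation}\label{eq:barrier2}
 I\ge c\eta\qquad\text{on }X_\eta\cap\{N=2c\eta\}.
\end{equation}

Fix a nonzero real $\kappa\in C_c^\infty(-1,1)$ and a unit vector $\nu\in\bC^2$ with $\sigma_2\nu=\nu$. On the strip $|x|\le a/2$ put $\zeta=\kappa(\eta x)e^{i\eta y}\nu$, and extend it to a spinor on $M$. Then
\[
 q(\zeta)=(\eta-\rho)\|\zeta\|_2^2,\qquad\|(\D-\rho)\zeta\|_2^2\le C\eta^2\|\zeta\|_2^2\le C_4\eta\,q(\zeta).
\]
Multiply $\zeta$ by a constant so that $q(\zeta)=1$. Next let $\bar u$ be the $a$-periodic Lipschitz function with
\[
 \bar u(x)=\log\frac{C_5}{\max\{|x|,1/\eta\}}\qquad\text{for }|x|\le a/2 .
\]
Here $C_5\ge a$ is fixed so large that $V_{\bar u}\ge2C_4\eta$ for $|x|\le1/\eta$. Then $\bar u>0$ and
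\[
 E(\bar u)\le C\int_{-a/2}^{a/2}\frac{\dd x}{\max\{|x|,1/\eta\}^2}\le C\eta .
\]
Define a path $h\colon[0,2]\to X_\eta$ by \eqref{eq:h}, with $\bar u$ and $\zeta$ in place of $u_\theta$ and $\zeta_{\theta,y}$. For large $R$, Lemma~\ref{lem:local} gives $I\circ h\le C\eta$, $I(h(2))<0$ and $N(h(2))>2c\eta$.

The endpoints of $h$ are fixed by the flow. By \eqref{eq:barrier2} and the intermediate value theorem, the decreasing compact sets $\{r: I(\Phi_t(h(r)))\ge c\eta\}$ are nonempty. Take a common point $r$. By Proposition~\ref{prop:flow}, the trajectory of $h(r)$ accumulates at a critical point in $X_\eta$ with nonnegative scalar component and $c\eta\le I\le C\eta$. By Lemmas~\ref{lem:natural} and~\ref{lem:sol}, this gives a solution with $u_\eta>0$.

If $u_\eta$ were constant, then $\lambda\ge\eta$ in \eqref{eq:const}, because $\D^2=-\p_x^2-\p_y^2$. The action would be at least $4(\eta^2-\rho^2)\Vol(M)$, which exceeds $C\eta$ for large $\eta$.
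\end{proof}

\begin{lemma}\label{lem:distinct}
The solutions of Lemma~\ref{lem:torus} for different values of $\eta$ are not congruent.
\end{lemma}

\begin{proof}
Write $u=u_\eta$, $f=f_\eta$ and $W=\rho\cosh(u)$. The Dirac equation reads $f'=(iW\sigma_1+\eta\sigma_3)f$. The real functions $\mu=|f|^2$ and $s_j=\ip{\sigma_jf,f}$ therefore satisfy
\[
 \mu'=2\eta s_3,\qquad s_3'=2\eta\mu-2Ws_2,\qquad s_2'=2Ws_3 .
\]
Eliminating $s_2$ and $s_3$, we get
\begin{equation}\label{eq:ode}
 \Big(\frac{\mu''-4\eta^2\mu}{W}\Big)'=-4W\mu'.
\end{equation}
Suppose that $u_{\tilde\eta}=u\circ\tau$ with $\tilde\eta\ne\eta$; the minus sign is excluded by positivity. Both functions are non-constant and depend only on $x$. So a lift of $\tau$ to $\R^2$ acts on the first coordinate by $x\mapsto\pm x+x_0$. Such a change of variable preserves \eqref{eq:ode}. By Lemma~\ref{lem:sol}, the same pair $(W,\mu)$ then satisfies \eqref{eq:ode} for both $\eta$ and $\tilde\eta$.

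Subtracting the two equations gives $\mu=\alpha W$ for a constant $\alpha$. The first equation of \eqref{eq:S} becomes $u''=2\rho^2(1-\alpha)\sinh(2u)$. Since $u>0$, integration over a period gives $\alpha=1$. Then $u''=0$, so $u$ is constant, a contradiction.
\end{proof}

Given $L\ge1$, take the first $\lceil L\rceil$ admissible numbers $\eta\ge\max\{\eta_0,L/c\}$. They are all bounded by a constant times $L$. Lemmas~\ref{lem:torus} and~\ref{lem:distinct} then give the required solutions, and the proof of Theorem~\ref{thm:pos} is complete.

\begin{rmk}\upshape
Non-constant solutions cannot in general be found at the lowest level. Let $M$ be the unit round sphere, let $0<\rho<1$, and let $(u,\psi)$ be a nonzero solution. By conformal covariance, the Dirac operator of the metric $\rho^2\cosh(u)^2g$ has the eigenvalue $1$. B\"ar's inequality $\lambda^2\Vol\ge4\pi$ for Dirac eigenvalues in genus zero \cite{Bar92} then gives
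\[
 J_\rho(u,\psi)\ge\int_M|\nabla u|^2+16\pi(1-\rho^2).
\]
The value $16\pi(1-\rho^2)$ is attained by $\rho\cosh(u)\equiv1$ and a unit Killing spinor. So every nonzero solution of least action has constant scalar component.

We do not know whether the number of congruence classes with action at most $L$ must grow faster than linearly in $L$, nor whether the number of nodal domains of the solutions in Theorem~\ref{thm:nodal} is unbounded.
\end{rmk}

\end{document}
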